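\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{On the $A(\infty)$-structure in the homology\\ of a differential algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In this note Kadeishvili's theorem \cite[Theorem 1]{Kad} is proved by
changing coordinates in the bar construction until the chosen cycles form a
subalgebra. The identities required of the operations in homology and of the
morphism are then inherited, and neither set has to be verified.

The ground ring $\Lambda$ is any commutative ring with unit (for the
non-commutative case see the remark after Theorem \ref{main}). Modules are
graded by the integers, $|a|$ is the degree of $a$, and differentials have
degree $-1$. As in \cite{Kad}, no unit conditions are imposed on
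$A(\infty)$-algebras or their morphisms.

\medskip
{\bf $A(\infty)$-algebras.} For a graded module $M$ let
$T(M)=\bigoplus_{n\geq 1}M^{\otimes n}$ be the tensor coalgebra, in which
$a_1\otimes\dots\otimes a_n$ has length $n$ and degree $n+\sum|a_i|$. Let
$T_n(M)$ be the subcoalgebra spanned by the tensors of length at most $n$. A
coderivation $D$ of $T(M)$ of degree $-1$ is given by arbitrary components
$m_j:M^{\otimes j}\to M$ of degree $j-2$:
\begin{equation}\label{D}
D(a_1\otimes\dots\otimes a_n)=\sum_{j=1}^{n}\sum_{k=0}^{n-j}\pm\,
a_1\otimes\dots\otimes m_j(a_{k+1}\otimes\dots\otimes a_{k+j})
\otimes\dots\otimes a_n,
\end{equation}
the sign being $(-1)^{k+|a_1|+\dots+|a_k|}$. A coalgebra map
$F:T(M)\to T(N)$ is given by arbitrary components $f_j:M^{\otimes j}\to N$ of
degree $j-1$:
\begin{equation}\label{F}
F|_{M^{\otimes n}}=\sum_{t\geq 1}\ \sum_{k_1+\dots+k_t=n}
f_{k_1}\otimes\dots\otimes f_{k_t}.
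\end{equation}
One calls $(M,\{m_j\})$ an {\it $A(\infty)$-algebra} if $D^2=0$, and
$\{f_j\}$ a {\it morphism} if $F$ commutes with the coderivations
\cite{Sta}, \cite{Kad}. Homology is taken with respect to
$\partial=m_1=D|_M$. A differential algebra is the special case in which
$m_2(a\otimes b)=(-1)^{|a|+1}ab$ and $m_j=0$ for $j>2$.

We use two ways of passing from one $A(\infty)$-algebra to another.

The first is {\it restriction}. If $V$ is a direct summand of the graded
module $M$, then $T(V)$ is a direct summand of $T(M)$. By (\ref{D}), $D$
preserves $T_n(V)$ exactly when $m_j(V^{\otimes j})\subset V$ for $j\leq n$.
If this holds for all $n$, then $V$ is an $A(\infty)$-algebra and its
inclusion is a morphism.

The second is a {\it change of coordinates}. For any automorphism $G$ of the
coalgebra $T(M)$, the map $G^{-1}DG$ is again a coderivation of square zero,
and $G$ is a morphism from the new structure to the old one. Given $n\geq 2$
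and any $g:M^{\otimes n}\to M$ of degree $n-1$, let $G_g$ be the coalgebra map
whose first component is $\id_M$, whose $n$-th component is $g$, and whose
other components vanish. It is invertible, because $G_g-\id$ lowers length.
By (\ref{F}),
\begin{equation}\label{G}
G_g=\id\ \text{ on } T_{n-1}(M),\qquad
G_g(w)=w+g(w)\ \text{ for } w\in M^{\otimes n}.
\end{equation}

\begin{theorem}\label{main}
Let $C$ be a differential algebra, or more generally an $A(\infty)$-algebra,
whose homology $H=H(C)$ is projective (for example, free) in each degree. Then
there are an $A(\infty)$-algebra structure $\{X_j\}$ on $H$, with $X_1=0$ and
$X_2$ induced by $m_2$, and a morphism
$$
\{f_j\}:(H,\{X_j\})\to (C,\{m_j\})
$$
whose first component induces the identity of $H$.
\end{theorem}

\noindent{\bf Proof.} Since $H$ is projective, there is a homomorphism
$\iota:H\to C$ sending each class to a cycle that represents it. We first make
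the chosen cycles a direct summand, by passing to the mapping cylinder. Let
$E=H\oplus H'$ be the acyclic complex in which $H'$ is a copy of $H$ with
degrees raised by one, $\partial x'=x$ and $\partial x=0$. Give $E$ zero higher
operations, and let $M=C\oplus E$ with the componentwise operations. The
projection $\pi:M\to C$ commutes with all operations and is an isomorphism in
homology. The submodule
$$
V=\{(\iota x,x):x\in H\}\cong H
$$
consists of cycles and has the graded complement $C\oplus H'$. Since
$\pi|_V=\iota$, the inclusion $V\subset M$ is an isomorphism in homology. Hence
$M/V$ is acyclic.

Let $D_1$ be the coderivation of $T(M)$; it vanishes on $T_1(V)=V$. By
successive changes of coordinates we construct $D_2,D_3,\dots$, all equal to
$\partial$ on $M$, such that {\it $D_n$ preserves $T_n(V)$}.

Suppose that $D=D_{n-1}$ has been constructed, and denote its components by
$\mu_j$. For $w\in V^{\otimes n}$ we have
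\begin{equation}\label{key}
Dw=\mu_n(w)+y,\qquad y\in T_{n-1}(V),
\end{equation}
because in (\ref{D}) the terms with $j=1$ vanish and those with $1<j<n$ lie in
$T_{n-1}(V)$. Applying $D$ once more gives
$$
\partial\mu_n(w)=-Dy\in M\cap T(V)=V.
$$
Thus $\mu_n(w)$ is a cycle in $M/V$, and therefore a boundary there. As
$V^{\otimes n}$ is projective, there is a homomorphism $g:V^{\otimes n}\to M$
of degree $n-1$ with $\mu_n(w)+\partial g(w)\in V$ for all $w$. Extend $g$ by
zero on a complement of $V^{\otimes n}$ in $M^{\otimes n}$, and put $G_n=G_g$
and $D_n=G_n^{-1}DG_n$. By (\ref{G}), $D_n=D$ on $T_{n-1}(M)$, and for
$w\in V^{\otimes n}$
\begin{equation}\label{new}
D_nw=G_n^{-1}\bigl(Dw+\partial g(w)\bigr)
=y+\bigl(\mu_n(w)+\partial g(w)\bigr)\in T_{n-1}(V).
\end{equation}
So $D_n$ preserves $T_n(V)$.

The product $G=G_2G_3\cdots$ is a well-defined automorphism of $T(M)$, since on
$T_n(M)$ it reduces to $G_2\cdots G_n$. There $G^{-1}D_1G$ coincides with
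$D_n$, so $G^{-1}D_1G$ preserves $T(V)$. Its restriction is the required
structure $\{X_j\}$ on $V\cong H$, and the required morphism is the composite
of the three morphisms
$$
T(V)\ \subset\ T(M)\ \xrightarrow{\ G\ }\ T(M)\ \xrightarrow{\,T(\pi)\,}\ T(C).
$$
Indeed, $X_1=\partial|_V=0$ and $f_1=\pi|_V=\iota$. Applying $\pi$ to
(\ref{new}) with $n=2$, where $y=0$, shows that $\iota X_2(a\otimes b)$ is
homologous to $m_2(\iota a\otimes\iota b)$, that is, $X_2$ is induced by $m_2$.
\hfill$\Box$

\medskip
For a differential algebra the last assertion reads
$X_2(a\otimes b)=-(-1)^{|a|}a\cdot b$, as in \cite{Kad}. When $\iota(H)$ is
already a graded direct summand of $C$, for example over a field, $E$ is not
needed and one takes $M=C$, $V=\iota(H)$.

We remark that in \cite{Kad} the ground ring is only called associative. If it
is not commutative, the tensor powers have to be formed from bimodules. The
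proof above never permutes tensor factors, and all it uses about $H$ is that
homomorphisms defined on $H^{\otimes n}$, $n\geq 1$, lift through surjections.
It is therefore valid word for word for bimodules with this property, which is
also the property used in \cite{Kad} to define $f_n$.

\medskip
{\bf $A(\infty)$-modules.} A (left) {\it $A(\infty)$-module} over
$(M,\{m_j\})$ is a graded module $P$ with operations
$p_j:M^{\otimes(j-1)}\otimes P\to P$ of degree $j-2$ such that (\ref{D})
defines an operator of square zero on
$\bigoplus_{n\geq 1}M^{\otimes(n-1)}\otimes P$. Here $p_j$ replaces $m_j$
whenever the last factor is involved. Morphisms of pairs $(M,P)$ are defined
from (\ref{F}) in the same way. The module theorem \cite[Theorem 2]{Kad}
requires no second induction.

\begin{corollary}\label{mod}
Let $P$ be a differential module over a differential algebra $C$, and let
$H(C)$ and $H(P)$ be projective in each degree. Then $H(P)$ is an
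$A(\infty)$-module over the algebra $(H(C),\{X_j\})$ constructed above, with
first operation zero and second operation
$a\otimes b\mapsto(-1)^{|a|+1}a\cdot b$. The morphism $\{f_j\}$ extends to a
morphism of pairs $(H(C),H(P))\to(C,P)$ that induces the identity in homology.
\end{corollary}

\noindent{\bf Proof.} Make $C\oplus P$ a differential algebra by
$(a,x)(b,z)=(ab,az)$, and give $C$ weight $0$ and $P$ weight $1$. The
differential and the product preserve total weight. Hence, in the proof of
Theorem \ref{main} for $C\oplus P$, the maps $\iota$ and $g$ can be chosen
separately in each weight, and in weight $0$ we repeat the choices made for
$C$. The resulting coderivation and coalgebra map preserve weight. They
therefore restrict to the tensors whose last factor has weight $1$ and whose
other factors have weight $0$. These restrictions are the module structure and
the morphism required. \hfill$\Box$

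\medskip
{\bf Transfer along a chain map.} The brevity of the proof does not depend on
the vanishing of the differential of $H$. With one more term in (\ref{key}) it
gives the associative case of Petersen's generalization
\cite[Theorem 2]{Pet}.

\begin{theorem}\label{gen}
Let $C$ be an $A(\infty)$-algebra, $K$ a complex, and $\iota:K\to C$ a chain
map such that the map of complexes
$\Hom(K^{\otimes n},K)\to\Hom(K^{\otimes n},C)$ is an isomorphism in homology
for every $n\geq 2$. Then the differential of $K$ extends to an
$A(\infty)$-algebra structure for which $\iota$ is the first component of a
morphism.
\end{theorem}

\noindent{\bf Proof.} Form $E=K\oplus K'$, now with
$\partial x'=x-(\partial x)'$, and define $M$ and its subcomplex $V\cong K$ as
before. Since $E$ is contractible and $V$ is a graded direct summand of $M$,
the hypothesis says that $\Hom(V^{\otimes n},M/V)$ is acyclic. In place of
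(\ref{key}) we have $Dw=\partial w+\mu_n(w)+y$, where
$\partial w\in V^{\otimes n}$ collects the terms with $j=1$. From $D^2w=0$ we
get $(\partial\mu_n+\mu_n\partial)(w)\in V$, so $\mu_n$ defines a cycle of
$\Hom(V^{\otimes n},M/V)$. It is a boundary, and $M\to M/V$ has a graded
section. Hence there is $g:V^{\otimes n}\to M$ for which
$\mu_n+\partial g-g\partial$ takes values in $V$. In place of (\ref{new}) we
obtain
$$
D_nw=\partial w+y+(\mu_n+\partial g-g\partial)(w)\in T_n(V),
$$
and the structure and the morphism are defined as before. \hfill$\Box$

\medskip
We conclude with a comparison with earlier proofs. In \cite{Kad} the families
$\{X_j\}$ and $\{f_j\}$ are constructed together, and two computations are left
to the reader: that the obstruction is a cycle, and that the $X_j$ satisfy the
$A(\infty)$-identities. The simplest complete proof we know under the same
hypotheses is that of Petersen \cite{Pet}, who keeps this plan. He builds a
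coderivation $b$ and a coalgebra map $F$, and carries both equations $b^2=0$
and $Fb=DF$ through the induction. For this he uses that the two defects are
coderivations, the second one along $F$, and computes the lowest components of
the identities
$$
b\,b^2=b^2\,b,\qquad Fb^2=(Fb-DF)\,b+D\,(Fb-DF).
$$
At each step $b$ is then corrected twice and $F$ once. In the setting of
Theorem \ref{main} the first identity and the first correction can be dropped,
but the two unknowns, the two equations and the identity linking their defects
remain. In the proof given here there are no defects, since every $D_n$ has
square zero and every $G_n$ is a morphism, whatever $g$ is chosen. There is one
unknown $g$ at each step and one inclusion to maintain, and the cycle condition
is just $D^2w=0$. The uniqueness of the structure up to isomorphism is a
separate result, proved in \cite{Kad} and \cite{Pet}; we neither use nor
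reprove it.

The proofs by the perturbation lemma \cite{GLS} and by explicit recursions or
sums over trees \cite{Mer}, \cite{KS} yield formulas, which ours does not, but
they start from a contraction of $C$ onto $H$. Under the hypotheses of Theorem
\ref{main} there may be none. For example, let $\Lambda=\mathbb Z$ and
$C=\mathbb Z\,1\oplus(\mathbb Z/2)\,u\oplus\mathbb Z\,v$, with $|u|=1$,
$|v|=2$, $\partial v=u$, and all products of $u$ and $v$ equal to zero. The
homology is free, but $H_2=\mathbb Z\cdot 2v$ is not a direct summand of $C_2$.
The operadic proofs \cite{Mar}, \cite{BM} rest on the homotopy theory of
cofibrant operads.

The idea of finding the minimal model by a change of coordinates is not ours.
Over a field, successive changes of coordinates are used to split an algebra
into a minimal and a linear contractible summand; see Kontsevich \cite{Kon} for
the Lie case and Kajiura \cite[Theorem 5.4]{Kaj} for the associative case, and
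also \cite{LH}. Closest to the present point of view are Dotsenko, Shadrin and
Vallette \cite[Section 8]{DSV}; see also \cite{CV}. In characteristic zero they
construct from a contraction an explicit automorphism after which the higher
operations take their values in the homology. These arguments, too, start from
a splitting of $C$ as a complex. What is added here is the observation that it
is enough to make $V$ closed under the operations, with no condition on
arguments outside $V$. For this one needs only the acyclicity of $M/V$ and a
splitting of graded modules, and the classical mapping cylinder supplies both
over any ring.

\end{document}
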